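\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\varepsilon}
\newcommand{\mob}{\mathrm m}
\newcommand{\one}{\mathbf 1}
\newcommand{\sS}{\mathsf S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title{Well-posedness of degenerate drift-diffusion equations\\ with saturation and no-flux boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
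\maketitle

\begin{abstract}
We prove that the no-flux problem for $\partial_t\rho+\diver f(x,\rho)=\Delta\Phi(\rho)$, where $f$ vanishes at zero density and at a saturation density, has a unique entropy solution on every bounded Lipschitz domain, in every dimension. The non-linearities are only continuous in the density, $\Phi$ may be constant on any family of intervals, and no genuine non-linearity is required. This answers uniqueness questions of Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro, and of Andreianov and Karimou Gazibo. For drift-diffusion equations with a saturating mobility we also determine when weak solutions are unique, prove the free-energy identity, and show that every orbit converges in $L^1$ unless the diffusion vanishes identically.

\smallskip\noindent\textbf{Keywords:} Saturation, degenerate parabolic equations, no-flux condition, entropy solutions, uniqueness, $C_0$-semigroup, long-time behaviour.

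\smallskip\noindent\textbf{MSC:} 35K65, 35L65, 35A02, 35B40, 47H20.
\end{abstract}

\section{Introduction}

Models of crowded populations and of sedimentation often have a maximal density $\alpha>0$ at which motion stops. A basic example, for a density with values in $I=[0,\alpha]$, is
\begin{equation}\tag{P}\label{P}
\partial_t\rho=\diver\big(\mob(\rho)\nabla(U'(\rho)+V)\big)\ \text{ in }\Omega,\qquad
\mob(\rho)\nabla(U'(\rho)+V)\cdot\nu=0\ \text{ on }\partial\Omega ,
\end{equation}
where $\mob(0)=\mob(\alpha)=0$ and $\nu$ is the outer normal. Formally it is a gradient flow of $\mathcal F[\rho]=\int_\Omega (U(\rho)+V\rho)$. It belongs to the larger family
\begin{equation}\tag{Q}\label{Q}
\partial_t\rho+\diver J_\rho=0\ \text{ in }\Omega,\qquad J_\rho\cdot\nu=0\ \text{ on }\partial\Omega,\qquad J_\rho:=f(x,\rho)-\nabla\Phi(\rho).
\end{equation}
We take initial data in $\mathcal A=\{\rho\in L^1(\Omega):0\le\rho\le\alpha\}$, and we always assume the following.
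\begin{itemize}
\item[(H$_1$)] $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain.
\item[(H$_2$)] $\Phi\in C(I)$ is non-decreasing.
\item[(H$_3$)] $f$ and $\nabla_xf$ are continuous on $\R^d\times I$, and $f(x,0)=f(x,\alpha)=0$.
\end{itemize}
Statements about \eqref{P} are made under the next hypothesis, which implies (H$_2$) and (H$_3$).
\begin{itemize}
\item[(H$_4$)] $f(x,s)=-\mob(s)\nabla V(x)$ and $\Phi(s)=\int_{(0,s)}\mob\,dU'$. Here $V\in C^2(\R^d)$, $\mob\in C(I)$ vanishes at $0$ and $\alpha$ and is positive in between, and $U\in C(I)\cap C^1((0,\alpha))$ is convex with $\Phi(\alpha)<\infty$.
\end{itemize}

Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro \cite[Theorem 2.5]{CFG} constructed a semigroup of $L^1$ contractions for \eqref{P} on smooth domains, as the limit of a subsequence of regularisations. Their hypotheses force $U''>0$ in $(0,\alpha)$ and restrict the behaviour of $\Phi'$ at the endpoints. They left uniqueness open. The extension to $\R^d$ in \cite{FJ} also works with possibly non-unique semigroups. Convergence of a finite-volume scheme is studied in \cite{GC}.

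Away from the boundary, uniqueness for \eqref{Q} is understood through the work of Kruzhkov \cite{Kr} and J.~Carrillo \cite{Ca}; see also \cite{KR}. The no-flux condition is harder, because $J_\rho\cdot\nu$ vanishes only weakly and cannot be multiplied by the sign of the difference of two solutions. For $f=f(\rho)$ and regular domains, three cases were settled. B\"urger, Frid and Karlsen \cite{BFK} treated constant $\Phi$, by means of strong traces \cite{Va,Pa}. Andreianov and Bouhsiss \cite{AB} treated strictly increasing $\Phi$ with $f\circ\Phi^{-1}$ H\"older continuous. Andreianov and Karimou Gazibo \cite{AG1} treated the mixed hyperbolic-parabolic case for $d=1$, and they state the case $d>1$ as an open problem in \cite{AG2}. There are further results for rectangles \cite{Rect}, and for product domains in which the diffusion is tangential to the no-flux boundary \cite{FL}. Frid and Li \cite{FL} point out that the method of measure-valued solutions, which would remove non-degeneracy conditions on $f$, had not been extended to this boundary condition.

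\subparagraph{Main analytical results}
We show that \eqref{Q} is well posed under (H$_1$)--(H$_3$) alone, and that uniqueness holds even among measure-valued solutions. In the setting of \cite{CFG} it follows that weak solutions are unique and that the whole family of regularisations converges. For \eqref{P} we find the exact condition for uniqueness of weak solutions. We also extend the free-energy and long-time results of \cite{CFG} to internal energies with affine pieces.

As in \cite{AB,AG1}, we follow B\'enilan \cite{Be} and compare a general solution with stationary ones. The new part is the analysis at the boundary, which uses no strong-trace theorem. We show that the boundary term in Kato's inequality is a measure whose negative part has a bounded density, and we find the sign of this density by blow-up. At almost every boundary point, either the stationary solution $v$ approaches an endpoint of a level set of $\Phi$, or the rescalings of $\Phi(v)$ become flat. A Caccioppoli inequality handles the first case. In the second case a doubling of variables reduces the question to an inequality for probability measures on an interval. Blow-up at the boundary, and the use of truncations as approximate solutions of a first-order equation, are ideas from the theory of strong traces \cite{Va,Pa,Kw}.

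\subparagraph{Open problems}
Our argument needs a flux that does not depend on time, so it does not cover an interaction term $W*\rho$. We do not study the scheme of \cite{CFG}, nor the long-time behaviour when $U$ is affine.

\subparagraph{Structure of the paper}
Section \ref{s:main} contains the statements. Kato's inequality is proved in the interior in Section \ref{s:int} and up to the boundary in Section \ref{s:bdry}. Sections \ref{s:wp}, \ref{s:weak} and \ref{s:long} prove the three main theorems.

\section{Main Results}\label{s:main}

\subsection{Notions of solution}
Let $\sS$ be the surface measure on $\partial\Omega$. We write $\diver f(k)$ for $(\diver_xf)(x,k)$, and $g(k)=f(x,k)\cdot\nu(x)$ on $\partial\Omega$. Set $r^\pm=\max\{\pm r,0\}$ and
\[
q(x,s,k)=\one_{s>k}\big(f(x,s)-f(x,k)\big),\qquad G(u,v)=q(x,u,v)-\nabla\big(\Phi(u)-\Phi(v)\big)^+ .
\]
Both $q$ and $\nabla_xq$ are continuous. The gradient of a Sobolev function vanishes a.e.\ on each level set, so
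\[
G(u,v)=\one_{u>v}(J_u-J_v),\qquad G(u,v)-G(v,u)=J_u-J_v .
\]

\begin{definition}\label{d:sol}
A measurable $\rho:(0,T)\times\Omega\to I$ with $\Phi(\rho)\in L^2(0,T;H^1(\Omega))$ is a \emph{weak solution} with datum $\rho_0\in\mathcal A$ if, for all $\varphi\in C_c^\infty([0,T)\times\R^d)$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big(\rho\,\partial_t\varphi+J_\rho\cdot\nabla\varphi\big)+\int_\Omega\rho_0\varphi(0)=0 .
\end{equation}
It is an \emph{entropy solution} if, in addition, for all $k\in I$ and all such $\varphi\ge0$,
\begin{multline}\label{entropy}
\int_0^T\!\!\int_\Omega\big((\rho-k)^+\partial_t\varphi+G(\rho,k)\cdot\nabla\varphi-\one_{\rho>k}\diver f(k)\,\varphi\big)\\
+\int_0^T\!\!\int g(k)^+\varphi\,d\sS+\int_\Omega(\rho_0-k)^+\varphi(0)\ge0 .
\end{multline}
\end{definition}

The first notion is that of \cite{CFG}. For $f=f(\rho)$ the second is that of \cite{AG1,AG2}, written with $(\rho-k)^+$ instead of $|\rho-k|$ and without assuming continuity in time.

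\subsection{Well-posedness}

\begin{theorem}[Well-posedness of \eqref{Q}]\label{t:wp}
Assume {\rm(H$_1$)--(H$_3$)}.
\begin{itemize}
\item[\rm i)] For every $\rho_0\in\mathcal A$ and $T>0$ there is a unique entropy solution, denoted $S_t\rho_0$.
\item[\rm ii)] The maps $S_t$ form a mass-preserving $C_0$-semigroup on $\mathcal A\subset L^1(\Omega)$, and
\[
\|(S_t\rho_0-S_t\eta_0)^+\|_{L^1}\le\|(\rho_0-\eta_0)^+\|_{L^1}.
\]
\item[\rm iii)] Let $(\Phi_n,f_n)$ satisfy {\rm(H$_2$)} and {\rm(H$_3$)}, with semigroups $S^n$. If $\Phi_n\to\Phi$, $f_n\to f$ and $\diver_xf_n\to\diver_xf$ uniformly on $\overline\Omega\times I$, then $S^n\rho_0\to S\rho_0$ in $C_{loc}([0,\infty);L^1(\Omega))$ for all $\rho_0\in\mathcal A$.
\end{itemize}
\end{theorem}

\begin{theorem}[Uniqueness of weak solutions]\label{t:weak}
\leavevmode
\begin{itemize}
\item[\rm i)] If $\Phi$ is strictly increasing, then $S_t\rho_0$ is the only weak solution of \eqref{Q} with datum $\rho_0$.
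\item[\rm ii)] The same is true for \eqref{P} if $\mob$ is affine on every interval on which $U$ is affine.
\item[\rm iii)] If the condition in {\rm ii)} fails and $\mob\in C^1((0,\alpha))$, then there are a smooth $V$, a datum $\rho_0$ and $T>0$ for which \eqref{P} has two weak solutions in $C([0,T];L^1(\Omega))$, with $\Omega=(0,3)$.
\end{itemize}
\end{theorem}

\subsection{Free energy and long-time behaviour}

\begin{theorem}[Long-time behaviour for \eqref{P}]\label{t:long}
Assume {\rm(H$_1$)} and {\rm(H$_4$)}.
\begin{itemize}
\item[\rm i)] Every weak solution $\rho\in C([0,T];L^1(\Omega))$ satisfies, for $0\le t_1<t_2\le T$,
\begin{equation}\label{energy}
\mathcal F[\rho(t_1)]-\mathcal F[\rho(t_2)]=\int_{t_1}^{t_2}\!\!\int_{\{0<\rho<\alpha\}}\frac{|J_\rho|^2}{\mob(\rho)} .
\end{equation}
\item[\rm ii)] Suppose that $U$ is not affine on $I$. Then the set of fixed points of $S$ is
\[
\mathcal Z=\{v\in\mathcal A:\Phi(v)\in H^1(\Omega),\ J_v=0\},
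\]
and $S_t\rho_0$ converges in $L^1(\Omega)$ as $t\to\infty$ to an element of $\mathcal Z$, for every $\rho_0\in\mathcal A$.
\end{itemize}
\end{theorem}

\begin{remarks*}
By \eqref{energy} and the Cauchy--Schwarz inequality, $S$ is a free-energy dissipating semigroup in the sense of \cite[Definition 2.2]{CFG}. Under the hypotheses of that paper $\Phi$ is strictly increasing, as observed in \cite{FJ}, so $S$ is the only such semigroup. The regularisations of \cite{CFG} have $\Phi_\ee$ strictly increasing, and $\Phi_\ee\to\Phi$, $\mob_\ee\to\mob$ uniformly. By Theorem \ref{t:wp} iii), they converge without passing to a subsequence. Both solutions in Theorem \ref{t:weak} iii) satisfy \eqref{energy}, so the free energy does not select between them.
\end{remarks*}

\section{Process solutions and the interior Kato inequality}\label{s:int}

A \emph{plateau} is a level set $\Phi^{-1}(c)=[a,b]$ with $a<b$. The set $P$ of plateau values $c$ is countable. The function $\Phi^*(r)=\max\{s\in I:\Phi(s)\le r\}$, defined for $r\ge\Phi(0)$, is non-decreasing and right-continuous. We put $H_\eta(r)=\min\{r^+/\eta,1\}$.

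As in \cite{EGH,EGHM}, we represent Young measures by an extra variable $\sigma\in(0,1)$. In Definition \ref{d:proc} and the two lemmas after it, $\iiint$ is the integral over $(0,T)\times\Omega\times(0,1)$.

\begin{definition}\label{d:proc}
Let $u=u(t,x,\sigma)$ be measurable with values in $I$, and let $e=e(t,x,\sigma)$ be bounded and measurable. Suppose that $w=\Phi(u)$ does not depend on $\sigma$ and lies in $L^2(0,T;H^1(\Omega))$. We call $u$ a \emph{weak process solution} with source $e$ if
\[
\iiint\big(u\,\partial_t\varphi+J_u\cdot\nabla\varphi+e\varphi\big)=0\qquad\text{for all }\varphi\in C_c^\infty((0,T)\times\R^d).
\]
It is an \emph{entropy process solution} if, moreover, for all $k\in I$ and all such $\varphi\ge0$,
\begin{equation}\label{proc}
\mathcal E_k(\varphi):=\iiint\big((u-k)^+\partial_t\varphi+G(u,k)\cdot\nabla\varphi+\one_{u>k}(e-\diver f(k))\varphi\big)\ge-\int_0^T\!\!\int g(k)^+\varphi\,d\sS .
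\end{equation}
It is \emph{stationary} if $u$ and $e$ do not depend on $t$. It \emph{has datum} $\rho_0$ if the relations hold for $\varphi\in C_c^\infty([0,T)\times\R^d)$ after adding the initial terms of Definition \ref{d:sol}.
\end{definition}

Lipschitz test functions are admissible by density. Inequality \eqref{proc} passes to the limit along $k_n\downarrow k$, and it is trivial for $k=\alpha$. So it suffices to check it for a dense set of $k$.

Subtract the weak formulation from \eqref{proc}, and let the level increase to $k$. This gives
\[
\iiint\big((k-u)^+\partial_t\varphi+G(k,u)\cdot\nabla\varphi-\one_{u<k}(e-\diver f(k))\varphi\big)\ge-\int_0^T\!\!\int g(k)^-\varphi\,d\sS .
\]
Hence $\alpha-u$ is an entropy process solution for $-\Phi(\alpha-\cdot)$ and $-f(x,\alpha-\cdot)$, with source $-e$. We call this symmetry \emph{reflection}. It exchanges the two arguments of $G$.

The next two lemmas are versions of the chain rule of \cite{AL} and of the dissipation identity of \cite{Ca}.

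\begin{lemma}\label{l:chain}
Let $u$ be a weak process solution, $\beta$ a Lipschitz non-decreasing function, $z\in H^1(\Omega)\cap L^\infty(\Omega)$, and $\Lambda(x,s)=\int_0^s\beta(\Phi(r)-z(x))\,dr$. For Lipschitz $\varphi\ge0$ vanishing near $t=0$ and $t=T$,
\[
\iiint\Big(\Lambda(x,u)\partial_t\varphi+J_u\cdot\nabla\big(\beta(w-z)\varphi\big)+e\,\beta(w-z)\varphi\Big)=0 .
\]
If $u$ has datum $\rho_0$ and $\varphi$ vanishes only near $T$, the left-hand side is at least $-\int_\Omega\Lambda(x,\rho_0)\varphi(0)$.
\end{lemma}

\begin{proof}
Let $\bar u=\int_0^1u\,d\sigma$. The level sets of $\Phi$ are intervals on which $\Lambda(x,\cdot)$ is affine. Thus $\Phi(\bar u)=w$ and $\int_0^1\Lambda(x,u)\,d\sigma=\Lambda(x,\bar u)$. By convexity,
\[
\Lambda(x,\bar u(t))-\Lambda(x,\bar u(t'))\le(\bar u(t)-\bar u(t'))\,\beta(w(t)-z).
\]
Take $t'=t\mp h$, multiply by $\varphi(t)/h$, integrate, and let $h\to0$. Since $\partial_t\bar u\in L^2(0,T;H^1(\Omega)')$, the two signs give the two inequalities. For the last assertion take $t'=t-h$ and set $\bar u=\rho_0$ for negative times.
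\end{proof}

\begin{lemma}\label{l:diss}
Let $u$ be a weak process solution, $c\in\Phi(I)$ and $k=\Phi^*(c)$. For Lipschitz $\varphi\ge0$ vanishing near $t=0$ and $t=T$,
\[
\mathcal E_k(\varphi)+\int_0^T\!\!\int\one_{w>c}\,g(k)\varphi\,d\sS=\lim_{\eta\to0}\int_0^T\!\!\int_\Omega H_\eta'(w-c)|\nabla w|^2\varphi .
\]
The integrals on the right are bounded by $C\|\varphi\|_{W^{1,\infty}}$, uniformly in $\eta$ and $c$. In particular \eqref{proc} holds at this level $k$, and it holds with the initial term if $u$ has a datum.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:chain} with $\beta=H_\eta$ and $z=c$, and expand:
\[
J_u\cdot\nabla\big(H_\eta(w-c)\varphi\big)=H_\eta\,J_u\cdot\nabla\varphi+\varphi H_\eta'\,f(x,u)\cdot\nabla w-\varphi H_\eta'\,|\nabla w|^2 .
\]
Let $\Psi_\eta(x,r)=\int_c^rH_\eta'(r'-c)f(x,\Phi^*(r'))\,dr'$. Since $\nabla w=0$ a.e.\ on $\{w\in P\}$, the middle term integrates over $\Omega$ to
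\[
\int\varphi\,\Psi_\eta(x,w)\cdot\nu\,d\sS-\int_\Omega\Big(\Psi_\eta(x,w)\cdot\nabla\varphi+(\diver_x\Psi_\eta)(x,w)\,\varphi\Big).
\]
The functions $\Psi_\eta$ and $\diver_x\Psi_\eta$ are bounded uniformly in $\eta$ and $c$. By right-continuity of $\Phi^*$, they converge pointwise to $\one_{r>c}f(x,k)$ and $\one_{r>c}\diver f(k)$. Finally, $\{w>c\}=\{u>k\}$ and $\Lambda(x,s)\to(s-k)^+$.
\end{proof}

The following inequality is the core of the paper.

\begin{proposition}[Kato's inequality]\label{p:kato}
Let $u=u(t,x,\sigma)$ be an entropy process solution, and let $v=v(x,\sigma')$ be a stationary one, with sources $e_u$ and $e_v$. Assume that either
\begin{itemize}
\item[\rm(a)] $u$ and $v$ are the same stationary process solution, or
\item[\rm(b)] $v$ does not depend on $\sigma'$.
\end{itemize}
Then, for every $\lambda>0$, with integrals in $dx\,d\sigma\,d\sigma'$,
\begin{equation}\label{kato}
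\frac{d}{dt}\int(u-v)^+\le\frac1\lambda\int\Big(\big(u-v+\lambda(e_u-e_v)\big)^+-(u-v)^+\Big)\qquad\text{in }\mathcal D'(0,T).
\end{equation}
In case {\rm(b)} and under {\rm(H$_4$)}, it is enough that the weak process solution $u$ satisfy \eqref{proc} for $\varphi$ supported in $(0,T)\times\Omega$.
\end{proposition}

Until the last step of the proof we use \eqref{proc} for $u$ only with such interior test functions, and we do not use (a) or (b). Write $w=\Phi(u)$ and $z=\Phi(v)$. Fix $\lambda>0$ and $0\le\zeta\in C_c^\infty(0,T)$ with $\int\zeta=1$. Let $\av{\cdot}$ denote the average with respect to $\zeta(t)\,dt\,d\sigma\,d\sigma'$. Define
\begin{gather*}
\overline G=\av{G(u,v)}\in L^2(\Omega;\R^d),\qquad \mathcal K(\varphi)=\int_\Omega\big(\overline G\cdot\nabla\varphi+\Gamma\varphi\big),\\
\Gamma=\int(u-v)^+\zeta'\,dt\,d\sigma\,d\sigma'+\tfrac1\lambda\big\langle(u-v+\lambda(e_u-e_v))^+-(u-v)^+\big\rangle\in L^\infty(\Omega).
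\end{gather*}
Then \eqref{kato} says that $\mathcal K(1)\ge0$. Constants may depend on $u$, $v$, $\zeta$ and $\lambda$.

\begin{lemma}\label{l:interior}
$\mathcal K(\varphi)\ge0$ for all $0\le\varphi\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
We double the space variable as in \cite{Ca,KR}. Let $\omega_\ee$ be a standard mollifier and $\psi=\varphi(x)\omega_\ee(x-y)$. Evaluate $u$ at $x$ and $v$ at $y$.

For $u$ take $k=v(y,\sigma')$ and the test function $\zeta\psi$. Use Lemma \ref{l:diss} if $z(y)\notin P$, and \eqref{proc} otherwise. For $v$ use the reflected statements with $k=u(t,x,\sigma)$. Integrate and add; the bound in Lemma \ref{l:diss} justifies dominated convergence. We obtain
\begin{multline*}
\int(u-v)^+\zeta'\psi+\iint\Big\langle q(x,u,v)\cdot\nabla_x\psi+q(y,u,v)\cdot\nabla_y\psi+(w-z)^+(\Delta_x+\Delta_y)\psi\\
+\one_{u>v}\big(e_u-e_v-\diver_xf(x,v)+\diver_yf(y,u)\big)\psi\Big\rangle\,dx\,dy\\
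\ge\lim_{\eta\to0}\iint\Big\langle H_\eta'(w-z)\big(\one_{z\notin P}|\nabla w|^2+\one_{w\notin P}|\nabla z|^2\big)\Big\rangle\psi\,dx\,dy ,
\end{multline*}
where the first integral is over all the variables. The product $\nabla w\cdot\nabla z$ vanishes a.e.\ where $w\in P$ or $z\in P$. So the right-hand side is at least
\[
2\lim_{\eta\to0}\iint\av{H_\eta'(w-z)\nabla w\cdot\nabla z}\psi=-2\iint\av{(w-z)^+}\,\nabla_x\cdot\nabla_y\psi .
\]
Moving this to the left turns the second-order term into $(w-z)^+\omega_\ee\Delta\varphi$. The convective terms equal
\[
q(x,u,v)\cdot\nabla\varphi\,\omega_\ee+\big(q(x,u,v)-q(y,u,v)\big)\cdot\nabla\omega_\ee(x-y)\,\varphi .
\]
Let $\ee\to0$. Translations of $v$ are continuous in $L^1$, $\nabla_xq$ is uniformly continuous, and $\int y_j\partial_i\omega_\ee=-\delta_{ij}$. Hence the second summand contributes $-\int\av{(\diver_xq)(x,u,v)}\varphi$. The two terms containing $\diver f$ contribute the opposite amount. For the sources use $\one_{r>0}\,e\le((r+\lambda e)^+-r^+)/\lambda$, whose right-hand side is Lipschitz in $(r,e)$.
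\end{proof}

\section{Analysis at the boundary. Proof of Proposition \ref{p:kato}}\label{s:bdry}

\subsection{Normal traces}
We recall some elementary facts on divergence-measure fields; compare \cite{CF}. Let $\mathcal D$ be the space of $X\in L^1(\Omega;\R^d)$ for which there is a finite signed measure $\mu_X$ on $\overline\Omega$ with
\[
\int_\Omega X\cdot\nabla\varphi=\int\varphi\,d\mu_X\qquad\text{for all smooth, hence all Lipschitz, }\varphi .
\]
Since non-negative distributions are measures, $X\in\mathcal D$ as soon as $\int_\Omega X\cdot\nabla\varphi\ge-\int\varphi\,d\mu$ for all smooth $\varphi\ge0$ and some finite measure $\mu$. Let $\tau X$ be the density, with respect to $\sS$, of the absolutely continuous part of $\mu_X$.

For $x_0\in\partial\Omega$ put $\Omega_r=(\Omega-x_0)/r$ and $\HH=\{y:y\cdot\nu(x_0)<0\}$. At $\sS$-a.e.\ $x_0$ the boundary is differentiable, so that $\Omega_r\to\HH$ locally, and the rescalings of $\sS$ converge to the surface measure on $\partial\HH$. By differentiation of measures \cite{EG}, $|\mu_X-\tau X(x_0)\sS|(B_r(x_0))=o(r^{d-1})$ at a.e.\ $x_0$. Therefore, at a.e.\ $x_0$ and for all compactly supported Lipschitz $\phi$,
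\begin{equation}\label{blow}
\lim_{r\to0}\int_{\Omega_r}X(x_0+ry)\cdot\nabla\phi(y)\,dy=\tau X(x_0)\int_{\partial\HH}\phi .
\end{equation}

Let $\chi_\delta=\min\{1,(2-\dist(\cdot,\partial\Omega)/\delta)^+\}$. As $\Omega$ is Lipschitz, continuous functions $\varphi\ge0$ satisfy
\begin{equation}\label{layer}
\limsup_{\delta\to0}\frac1\delta\int_{\Omega\cap\{\chi_\delta>0\}}\varphi\le C\int\varphi\,d\sS .
\end{equation}
Writing $\varphi=\varphi\chi_\delta+\varphi(1-\chi_\delta)$ gives the following fact.
\begin{itemize}
\item[(T)] Suppose that $X$ is bounded and that $\int_\Omega X\cdot\nabla\varphi\ge-\int\varphi\,d\mu$ for $0\le\varphi\in C_c^\infty(\Omega)$, with $\mu$ a finite measure on $\Omega$. Then $X\in\mathcal D$, the restriction of $\mu_X$ to $\partial\Omega$ is $\tau X\,\sS$, and $|\tau X|\le C\|X\|_\infty$.
\end{itemize}

By the weak formulation, $\av{J_u}$ and $\av{J_v}$ belong to $\mathcal D$ and have trace zero. By Lemma \ref{l:diss} and reflection, for each plateau $[a,b]$,
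\begin{equation}\label{ends}
\av{G(u,b)},\ \av{G(v,b)},\ \av{G(a,v)}\in\mathcal D,\qquad\tau\av{G(u,b)}\ge-g(b)^+ .
\end{equation}

\subsection{A Caccioppoli inequality for the Kato flux}

\begin{lemma}\label{l:cacc}
Let $F=f(x,u)-f(x,v)$ and $D_\eta=\{u>v,\ w-z<\eta\}$. For all Lipschitz $\xi$ and all $\eta>0$,
\begin{equation}\label{cacc}
\int_\Omega\overline G\cdot\nabla(\xi^2)\ge-C\int_\Omega\xi^2-2\eta\int_\Omega|\nabla\xi|^2-\frac1{2\eta}\int_\Omega\xi^2\av{\one_{D_\eta}|F|^2},
\end{equation}
with $C$ independent of $\xi$ and $\eta$. Moreover $\overline G\in\mathcal D$, and $\mathcal K(1)\ge0$ provided that $\tau\overline G\ge0$ a.e.
\end{lemma}

\begin{proof}
Put $h=w-z$ and $Y=J_u-J_v=F-\nabla h$. Use Lemma \ref{l:chain} with $\beta=H_\eta$ and $\varphi=\zeta\xi^2$. Test the equation for $v$ with $H_\eta(h(t))\xi^2$ and average in $t$. Subtracting,
\[
\int_\Omega\big\langle Y\cdot\nabla(H_\eta(h)\xi^2)\big\rangle\ge-C\int_\Omega\xi^2 .
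\]
We have $G(u,v)=\one_{u>v}Y$ and $0\le\one_{u>v}-H_\eta(h)\le\one_{D_\eta}$. Also $\nabla H_\eta(h)=\eta^{-1}\one_{D_\eta}(F-Y)$ a.e. Hence
\[
\int_\Omega\overline G\cdot\nabla(\xi^2)\ge-C\int_\Omega\xi^2+\int_\Omega\Big\langle\one_{D_\eta}\Big(\frac{\xi^2}{\eta}\,Y\cdot(Y-F)-2|\xi||\nabla\xi||Y|\Big)\Big\rangle ,
\]
and Young's inequality gives \eqref{cacc}.

For smooth $\xi$, Lemma \ref{l:interior} gives $\mathcal K(\xi^2)\ge\mathcal K((\xi\chi_\delta)^2)$. Apply \eqref{cacc} to $\xi\chi_\delta$ with $\eta=\delta$, and use \eqref{layer}. This yields $\mathcal K(\xi^2)\ge-C\int\xi^2\,d\sS$. Every smooth positive function is a square, so $\mathcal K+C\sS$ is a non-negative measure. Thus $\overline G\in\mathcal D$, and the part of $\mathcal K$ that is singular with respect to $\sS$ is non-negative. The remaining part is $\tau\overline G\,\sS$.
\end{proof}

\subsection{Three types of boundary points}
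At a.e.\ $x_0\in\partial\Omega$, the trace $c$ of $z$ satisfies $r^{-d}\int_{\Omega\cap B_r(x_0)}|z-c|\to0$; see \cite{EG}. At such a point write $\Phi^{-1}(c)=[a,b]$, where possibly $a=b$, and set
\[
v_r(y,\sigma')=v(x_0+ry,\sigma'),\quad z_r(y)=\frac{z(x_0+ry)-c}{r},\quad B_R^r=\Omega_r\cap B_R,\quad N(r)=\|z_r\|_{L^2(B_1^r)} .
\]
Since $\Phi$ is continuous and $I$ is compact,
\begin{equation}\label{close}
\int_{B_R^r}\av{\dist(v_r,[a,b])}\to0\qquad\text{as }r\to0,\text{ for every }R .
\end{equation}
We call $x_0$ an \emph{upper point} if $\int_{B_1^r}\av{|v_r-b|}\to0$ along some sequence $r\to0$. We call it a \emph{lower point} if this holds with $a$ in place of $b$. We call it a \emph{flat point} if $a<b$ and $\liminf_{r\to0}N(r)=0$.

Let $\xi$ be a cut-off between $B_{Rr}(x_0)$ and $B_{2Rr}(x_0)$. Test the equation for $v$ with $\xi^2(z-c)$. Then apply the embeddings of $W^{1,1}(\Omega)$ in $L^{d/(d-1)}(\Omega)$ and in $L^1(\partial\Omega)$ to $\xi^2(z-c)^2$. After rescaling, with $n=\|z_r\|_{L^2(B_{2R}^r)}$ and $r\le1$, we get
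\begin{equation}\label{elliptic}
\|\nabla z_r\|_{L^2(B_R^r)}\le C_R(1+n),\qquad
\|z_r^2\|_{L^{d/(d-1)}(B_R^r)}+\|z_r^2\|_{L^1(\partial\Omega_r\cap B_R)}\le C_R\,n(1+n).
\end{equation}

\begin{lemma}\label{l:types}
Almost every boundary point is upper, lower or flat.
\end{lemma}

\begin{proof}
If $a=b$, the point is upper by \eqref{close}. Let $a<b$. There are countably many plateaus, so we may assume that \eqref{blow} holds at $x_0$ for $\av{G(v,b)}$ and $\av{G(a,v)}$. By \eqref{close}, the convective parts of these fields tend to zero after rescaling. Hence
\begin{equation}\label{harm}
\int\nabla z_r^\pm\cdot\nabla\phi\to0\qquad\text{for all }\phi\in C_c^\infty(\HH).
\end{equation}
Suppose that $x_0$ is not flat. Then there are $r_n\to0$ with $N(4r_n)\le2N(r_n)$, since otherwise $N(4^{-j}r)\to0$ for small $r$. Let $Z_n=z_{r_n}/N(r_n)$, and recall that $N(r_n)$ is bounded away from zero.

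By \eqref{elliptic} with $R=2$, the functions $Z_n$ are bounded in $H^1(B_2^{r_n})$ and $Z_n^2$ is uniformly integrable there. Thus a subsequence converges in $L^2_{loc}(\HH\cap B_2)$ to some $Z$ with $\|Z\|_{L^2(\HH\cap B_1)}=1$. By \eqref{harm}, both $Z^+$ and $Z^-$ are harmonic in $\HH\cap B_2$. The strong maximum principle shows that either $Z>0$ everywhere or $Z<0$ everywhere.

In the first case $z_{r_n}>0$, and hence $v_{r_n}>b$, outside a subset of $B_1^{r_n}$ whose measure tends to zero. By \eqref{close}, $x_0$ is upper. In the second case it is lower.
\end{proof}

\begin{lemma}\label{l:upper}
$\tau\overline G\ge0$ at almost every upper or lower point.
\end{lemma}

\begin{proof}
Let $x_0$ be an upper point, with sequence $r\to0$. In \eqref{cacc} take $\xi=\phi((\cdot-x_0)/r)$ with $\phi\in C_c^\infty(B_1)$, take $\eta=\ee r$, and divide by $r^{d-1}$. On $D_\eta$ we have
\[
0<u-v\le\big(\Phi^*(z+\eta)-v\big)^+ .
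\]
After rescaling, the right-hand side tends to zero in measure, because $z\to c$ and $v\to b=\Phi^*(c)$. So the last term of \eqref{cacc} disappears in the limit, and \eqref{blow} gives
\[
\tau\overline G(x_0)\int_{\partial\HH}\phi^2\ge-2\ee\int|\nabla\phi|^2 .
\]
Let $\ee\to0$. At lower points, reflection gives $\tau\av{G(v,u)}\ge0$. This trace equals $\tau\overline G$, since $\tau\av{J_u-J_v}=0$.
\end{proof}

\subsection{Flat points}
Fix a plateau $[a,b]=\Phi^{-1}(c)$, and write $\hat s=\min\{\max\{s,a\},b\}$. For $k\in[a,b]$ one checks directly that
\begin{equation}\label{split}
G(u,k)=G(u,b)+q(x,\hat u,k),\qquad G(k,v)=G(a,v)+q(x,k,\hat v).
\end{equation}
Let $X_k=\av{q(\cdot,\hat u,k)}$ and $Y_k=\av{q(\cdot,k,\hat v)}$. By \eqref{split}, \eqref{ends} and the interior entropy inequalities, these bounded fields satisfy the hypothesis of (T) with a single finite measure $\mu$ on $\Omega$, \emph{independent of $k$}. Put $p_k^u=\tau X_k$. Then, for all Lipschitz $\varphi\ge0$,
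\begin{equation}\label{XY}
\int_\Omega X_k\cdot\nabla\varphi\ge-\int\varphi\,d\mu+\int p_k^u\varphi\,d\sS,\qquad
\int_\Omega Y_k\cdot\nabla\varphi\ge-\int\varphi\,d\mu-C_0\int\varphi\,d\sS .
\end{equation}
The map $k\mapsto X_k$ is continuous in $L^\infty$. So we may choose $p_k^u(x_0)$ bounded and continuous in $k$, and at a.e.\ $x_0$ formula \eqref{blow} holds for all the $X_k$ simultaneously. Define $p_k^v=\tau\av{q(\cdot,\hat v,k)}$ in the same way.

Given $x_0$, we say that a probability measure $\pi$ on $[a,b]$ \emph{represents} $p^v(x_0)$ if
\begin{equation}\label{rep}
p_k^v(x_0)=\int_{(k,b]}\big(g(s)-g(k)\big)\,d\pi(s)\qquad\text{for all }k\in[a,b].
\end{equation}

\begin{lemma}\label{l:hyp}
The field $\bar q=\av{q(\cdot,\hat u,\hat v)}$ belongs to $\mathcal D$. For a.e.\ $x_0\in\partial\Omega$ there is a $\pi$ representing $p^v(x_0)$ such that
\[
\tau\bar q(x_0)\ge\int p_k^u(x_0)\,d\pi(k).
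\]
\end{lemma}

\begin{proof}
\step{Step 1: Doubling with an arbitrary kernel}
Let $\omega\in C_c^\infty(\R^d)$ be any probability density, $\omega_\ee=\ee^{-d}\omega(\cdot/\ee)$, and $\psi=\varphi(x)\omega_\ee(y-x)$ with $\varphi\ge0$ smooth. Use the first inequality of \eqref{XY} in the variable $x$, with $k=\hat v(y,\sigma')$. Use the second in the variable $y$, with $k=\hat u(t,x,\sigma)$. Average, integrate the remaining variable over $\Omega$, and add.

Since $q$ is Lipschitz in $x$, the left-hand side is
\[
\iint_{\Omega\times\Omega}\av{q(x,\hat u(x),\hat v(y))}\cdot\nabla\varphi(x)\,\omega_\ee(y-x)\,dx\,dy
\]
up to an error of at most $C_\omega\int_\Omega\varphi$. Define
\[
\Pi_\ee^\omega(x)=\int_\Omega\av{p^u_{\hat v(y)}(x)}\,\omega_\ee(y-x)\,dy,\qquad x\in\partial\Omega .
\]
For a.e.\ $y\in\partial\Omega$ we have $\int_\Omega\omega_\ee(y-x)\,dx\to\int_{\{y'\cdot\nu(y)>0\}}\omega(y')\,dy'$. Letting $\ee\to0$ and using Fatou's lemma,
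\[
\int_\Omega\bar q\cdot\nabla\varphi\ge-C_\omega\int_\Omega\varphi-2\int\varphi\,d\mu+\int\varphi\Big(\liminf_{\ee\to0}\Pi_\ee^\omega-C_0\int_{\{y'\cdot\nu>0\}}\omega\Big)d\sS .
\]
Hence $\bar q\in\mathcal D$, and for a.e.\ $x_0$,
\begin{equation}\label{kernel}
\tau\bar q(x_0)\ge\liminf_{\ee\to0}\Pi_\ee^\omega(x_0)-C_0\int_{\R^d\setminus\HH}\omega .
\end{equation}
The right-hand side is Lipschitz in $\omega$ for the $L^1$ norm. By separability, at a.e.\ $x_0$ inequality \eqref{kernel} holds for every probability density $\omega\in L^1(\R^d)$.

\step{Step 2: Spreading the kernel along the boundary}
Fix such an $x_0$, and choose coordinates with $\HH=\{y_d>0\}$. Let $\theta$ be a smooth compactly supported probability density on $\R^{d-1}$, with $\theta=1$ if $d=1$. Put
\begin{equation}\label{phiL}
\phi_L(y)=L^{1-d}\theta(y'/L)(1-|y_d|)^+,\qquad\omega^L(y)=L^{1-d}\theta(y'/L)\one_{0<y_d<1}.
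\end{equation}
Then $\int_{\partial\HH}\phi_L=1$ and $\|\nabla\phi_L-\omega^L\nu(x_0)\|_{L^1(\HH)}\le C/L$.

Let $\pi_{L,\ee}$ be the image of $\one_{\Omega_\ee}\omega^L\,dy\,d\sigma'$ under the map $\hat v(x_0+\ee y,\sigma')$. Its mass tends to $1$, and $\Pi_\ee^{\omega^L}(x_0)=\int p_k^u(x_0)\,d\pi_{L,\ee}(k)$. Choose a sequence $\ee\to0$ which realises the lower limit in \eqref{kernel} and along which $\pi_{L,\ee}$ converges weakly, to $\pi_L$ say. Then $\tau\bar q(x_0)\ge\int p_k^u(x_0)\,d\pi_L(k)$.

Formula \eqref{blow} for $\av{q(\cdot,\hat v,k)}$ and $\phi_L$ shows that $\pi_L$ satisfies \eqref{rep} up to an error $O(1/L)$. Take for $\pi$ a weak limit point of $\pi_L$ as $L\to\infty$.
\end{proof}

\begin{lemma}\label{l:alg}
Let $g\in C([a,b])$. Let $p:[a,b]\to\R$ satisfy $p(a)=-g(a)$, and $p(k)\ge0$ whenever $g(k)=0$. If a probability measure $\pi$ represents $p$ as in \eqref{rep}, then $\int p\,d\pi\ge0$, with equality only if $g=0$ $\pi$-a.e. The value $\int p\,d\pi$ is the same for all representing measures.
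\end{lemma}

\begin{proof}
Taking $k=a$ gives $\int g\,d\pi=0$. Let $A(k)=\int_{(k,b]}g\,d\pi$ and $A_*(k)=\int_{[k,b]}g\,d\pi$, so that $A(b)=A_*(a)=0$. We claim that $A\ge0$ and $A_*\ge0$.
\begin{itemize}
\item If $g(k)=0$, then $A(k)=A_*(k)=p(k)\ge0$.
\item If $g(k)>0$, let $k'$ be the first zero of $g$ to the right of $k$, or $k'=b$ if there is none. Then $A_*(k)\ge A(k)\ge A(k')\ge0$.
\item If $g(k)<0$, let $k'$ be the last zero to the left of $k$, or $k'=a$ if there is none. Then $A(k)\ge A_*(k)\ge A_*(k')\ge0$.
\end{itemize}
By Fubini's theorem and $\int g\,d\pi=0$,
\[
\int p\,d\pi=\iint_{s>k}\big(g(s)-g(k)\big)\,d\pi(s)\,d\pi(k)=\int(A+A_*)\,d\pi\ge0 .
\]
In case of equality, $A+A_*=0$ $\pi$-a.e. Then $A(k)^2=\int_{(k,b]}g\,(A+A_*)\,d\pi=0$ for all $k$, and so $g\pi=0$. Finally, if $\pi'$ also represents $p$, then
\[
\int p\,d\pi'-\int p\,d\pi=\iint\big(g(s)-g(k)\big)\,d\pi(s)\,d\pi'(k)=0 .\qedhere
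\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kato}]
By Lemmas \ref{l:cacc}, \ref{l:types} and \ref{l:upper}, it remains to show that $\tau\overline G\ge0$ at a.e.\ flat point $x_0$ at which $z$ has trace $c$, for each fixed plateau $[a,b]=\Phi^{-1}(c)$.

\step{Step 1: Replacing $v$ by $\hat v$}
By \eqref{split}, $\av{G(u,\hat v)}=\av{G(u,b)}+\bar q$, and this field lies in $\mathcal D$. Let $X$ be one of the three fields
\[
\overline G-\av{G(u,\hat v)},\qquad\av{G(v,b)},\qquad\av{G(a,v)} .
\]
Each has the form $X=X'-\nabla D$, with $D\in H^1(\Omega)$, $|D|\le|z-c|$ and $|X'|\le\av{\varpi(|v-\hat v|)}$. Here $\varpi$ is a modulus of continuity of $q$.

Take $r\to0$ with $N(r)\to0$, and $\phi\in C_c^\infty(B_{1/2})$. By \eqref{close}, $X'$ does not contribute to \eqref{blow}. With $D_r=D(x_0+r\,\cdot)/r$, integration by parts gives
\[
\Big|\int_{\Omega_r}\nabla D_r\cdot\nabla\phi\Big|\le C\int_{B^r_{1/2}}|z_r|+C\int_{\partial\Omega_r\cap B_{1/2}}|z_r| .
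\]
This tends to zero by \eqref{elliptic} with $R=1/2$. So $\tau X(x_0)=0$ for all three fields. By Lemma \ref{l:hyp}, there is a $\pi$ representing $p^v(x_0)$ such that
\begin{equation}\label{final}
\tau\overline G(x_0)\ge\int\Big(\tau\av{G(u,b)}(x_0)+p_k^u(x_0)\Big)\,d\pi(k).
\end{equation}

\step{Step 2: The function $p^v$}
Inequality \eqref{proc} for $v$ gives $\tau\av{G(v,k)}\ge-g(k)^+$. By \eqref{split} and Step 1, this reads $p_k^v(x_0)\ge-g(k)^+$. It holds for a countable dense set of $k$, hence for all $k\in[a,b]$. Next, take traces in the identity
\[
J_v=G(v,b)+q(x,\hat v,a)+f(x,a)-G(a,v).
\]
We find $p_a^v(x_0)=-g(a)$. So Lemma \ref{l:alg} applies to $p=p^v(x_0)$.

\step{Step 3: Case {\rm(a)}}
The right-hand side of \eqref{final} is $\int p_k^v(x_0)\,d\pi(k)$, which is non-negative by Lemma \ref{l:alg}.

\step{Step 4: Case {\rm(b)}}
Apply Lemma \ref{l:hyp} to the pair $(v,v)$. Since $v$ does not depend on $\sigma'$, the corresponding field $\bar q$ is zero. We obtain a representing measure $\pi'$ with $\int p_k^v(x_0)\,d\pi'\le0$. By Lemma \ref{l:alg}, also $\int p_k^v(x_0)\,d\pi=0$, and so $g=0$ $\pi$-a.e.

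It therefore suffices to show that the integrand in \eqref{final} is non-negative when $g(k)=0$. By \eqref{split} the integrand is $\tau\av{G(u,k)}(x_0)$. As in Step 2, this is at least $-g(k)^+$ by \eqref{proc}.

Finally, assume (H$_4$) and only the interior inequalities for $u$. If $\nabla V(x_0)\cdot\nu(x_0)\ne0$, then $g(k)=0$ forces $k\in\{0,\alpha\}$. In that case $G(u,k)$ is $J_u$ or $0$, and the integrand vanishes. If $\nabla V(x_0)\cdot\nu(x_0)=0$, then $g\equiv0$. Using \eqref{blow} with the functions \eqref{phiL} and letting $L\to\infty$ gives $p_k^u(x_0)=0$. Also $\tau\av{G(u,b)}(x_0)\ge0$ by \eqref{ends}.
\end{proof}

\section{Well-posedness. Proof of Theorem \ref{t:wp}}\label{s:wp}

In this section $\|\cdot\|$ is the norm of $L^1(\Omega)$. Let $A$ be the set of pairs $(v,e)$ of functions of $x$ such that $v$ is a stationary entropy process solution with source $e$. By Proposition \ref{p:kato}(b), any two such pairs satisfy
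\begin{equation}\label{accr}
\|(v_1-v_2)^+\|\le\big\|\big(v_1+\lambda e_1-v_2-\lambda e_2\big)^+\big\|\qquad\text{for all }\lambda>0 .
\end{equation}
Thus $A$ is accretive. Testing the equation with $1$ and with $z=\Phi(v)$, and writing $h=v+\lambda e$, we get
\begin{equation}\label{H1}
\int_\Omega v=\int_\Omega h,\qquad\lambda\int_\Omega|\nabla z|^2\le C\lambda+2\int_\Omega(h-v)z .
\end{equation}

\step{Step 1: Stability of the stationary problem}
Let $(\Phi_n,f_n)$ converge as in iii), and let $h\in\mathcal A$. Suppose that $(v_n,(h-v_n)/\lambda)$ belongs to the corresponding operator $A_n$. By non-linear weak-$*$ compactness \cite{EGH}, there are a subsequence and a measurable $v:\Omega\times(0,1)\to I$ such that $\Theta(v_n)\rightharpoonup\int_0^1\Theta(v)\,d\sigma$ weakly-$*$ in $L^\infty$ for every continuous $\Theta$.

By \eqref{H1}, we may assume that $\Phi_n(v_n)$ converges weakly in $H^1$ and strongly in $L^2$. Therefore $\Phi(v)$ does not depend on $\sigma$ and equals this limit. We can pass to the limit in the weak formulation, and in \eqref{proc} for every $k$ such that $\{v=k\}$ is null. These levels are dense, so $v$ is a stationary entropy process solution with source $(h-v)/\lambda$.

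Proposition \ref{p:kato}(a) now gives $\int(v(x,\sigma)-v(x,\sigma'))^+\le0$. Hence $v$ does not depend on $\sigma$, and the convergence is strong in $L^1$. By \eqref{accr} the limit is unique, so the whole sequence converges.

\step{Step 2: The resolvent}
Take $f_n=f$ and $\Phi_n(s)=\Phi(s)+s/n$. Extend $\Phi_n$ to $\R$ with slope one, and extend $f$ by zero. Given $\tilde v\in L^2(\Omega)$, convex minimisation gives a unique $z\in H^1(\Omega)$ with
\[
\int_\Omega\big(\Phi_n^{-1}(z)\varphi+\lambda\nabla z\cdot\nabla\varphi\big)=\int_\Omega\big(h\varphi+\lambda f(x,\tilde v)\cdot\nabla\varphi\big)\qquad\text{for all }\varphi\in H^1(\Omega).
\]
The map $\tilde v\mapsto\Phi_n^{-1}(z)$ is continuous on $L^2(\Omega)$ and has relatively compact range. By Schauder's theorem it has a fixed point $v_n$. Testing with $(z-\Phi_n(\alpha))^+$ and $(\Phi_n(0)-z)^+$ shows that $v_n\in\mathcal A$. Since $\Phi_n$ is strictly increasing, Lemma \ref{l:diss} gives all the entropy inequalities.

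By Step 1, the resolvent $\mathcal R_\lambda=(\mathrm{Id}+\lambda A)^{-1}$ is defined on all of $\mathcal A$. In the setting of iii), Step 1 also gives $\mathcal R_\lambda^nh\to\mathcal R_\lambda h$.

\step{Step 3: Initial values}
Let $h_n$ and $h$ take values in $I$ and have the same mass. Suppose that
\begin{equation}\label{init}
\limsup_n\int(h_n-k)^+\varphi\le\int(h-k)^+\varphi\qquad\text{for all }k\in I,\ 0\le\varphi\in C_c^\infty(\Omega).
\end{equation}
By density this holds for indicator functions $\varphi$. Approximating $h$ by simple functions gives $\int(h_n-h)^+\to0$, and hence $h_n\to h$ in $L^1$. The same is true if $h_n$ also depends on $\sigma$. We use this twice.

First, let $v=\mathcal R_\lambda h$. By \eqref{H1}, $\lambda G(v,k)\to0$ in $L^2$ as $\lambda\to0$. Multiply \eqref{proc} by $\lambda$ and use
\begin{equation}\label{conv}
\one_{v>k}(h-v)\le(h-k)^+-(v-k)^+ .
\end{equation}
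This gives \eqref{init}, so $\mathcal R_\lambda h\to h$. In particular the domain of $A$ is dense in $\mathcal A$.

Second, let $u$ be an entropy process solution with zero source and datum $\rho_0$. Its mass is constant. Taking a cut-off in time in the entropy inequality gives \eqref{init} along the Lebesgue points of $t\mapsto u(t)$ as $t\to0$. Thus $\operatorname{ess\,lim}_{t\to0}\int_0^1\|u(t)-\rho_0\|\,d\sigma=0$.

\step{Step 4: Existence}
We use the Crandall--Liggett theorem \cite{CL}. It states that if $A$ is accretive and its resolvents are defined on the closure of its domain, then $\mathcal R_\lambda^{\lceil t/\lambda\rceil}\rho_0$ converges as $\lambda\to0$, locally uniformly in $t$, and the limits $S_t\rho_0$ form a $C_0$-semigroup on that closure. Item ii) then follows from \eqref{accr} and \eqref{H1}.

Write $v_j=\mathcal R_\lambda^j\rho_0$, and let $\Lambda$ be a primitive of $\Phi$. By convexity, $(v_{j-1}-v_j)\Phi(v_j)\le\Lambda(v_{j-1})-\Lambda(v_j)$. Summing \eqref{H1} therefore bounds $\Phi(v_{\lceil t/\lambda\rceil})$ in $L^2(0,T;H^1)$. Now sum the weak formulations and the entropy inequalities over $j$, using \eqref{conv}, and let $\lambda\to0$. This gives \eqref{weak} for $\rho(t)=S_t\rho_0$. It also gives \eqref{entropy} for every $k$ with $\{\rho=k\}$ null, and hence for all $k$.

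\step{Step 5: Uniqueness}
Let $u$ be an entropy process solution with zero source and datum $\rho_0$. For $0<\lambda\le\ell$ put
\[
v_0=\mathcal R_\ell\rho_0,\qquad v_j=\mathcal R_\lambda v_{j-1},\qquad\delta_\ell=\|\rho_0-v_0\|,\qquad E_j(t)=\int_0^1\|u(t)-v_j\|\,d\sigma .
\]
The source of $v_0$ is $e_0=(\rho_0-v_0)/\ell$, and $v_0=\mathcal R_\lambda(v_0+\lambda e_0)$. Hence $\|v_j-v_0\|\le j\lambda\delta_\ell/\ell$. All these functions have the same mass. So Proposition \ref{p:kato}(b) and Step 3 give
\[
E_0'\le\frac{\delta_\ell}{\ell},\qquad E_j'+\frac{E_j-E_{j-1}}\lambda\le0\quad(j\ge1),\qquad E_j(0^+)\le\delta_\ell\Big(1+\frac{j\lambda}\ell\Big).
\]
We use the barrier $\gamma_j(t)=\sqrt{(j\lambda-t)^2+\lambda t}$, of a type that is classical in semigroup theory \cite{CL,Ko}. It satisfies $\gamma_0(t)\ge t$ and $\gamma_j(0)=j\lambda$. Since $2\gamma_j(\gamma_j-\gamma_{j-1})\ge\gamma_j^2-\gamma_{j-1}^2=-2\lambda\gamma_j\gamma_j'$, it also satisfies $\gamma_j'+(\gamma_j-\gamma_{j-1})/\lambda\ge0$. By induction on $j$ and Gronwall's lemma,
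\begin{equation}\label{error}
E_j(t)\le\delta_\ell\Big(1+\ell^{-1}\sqrt{(j\lambda-t)^2+\lambda t}\Big)\qquad\text{for a.e. }t .
\end{equation}
Take $j=\lceil t/\lambda\rceil$, let $\lambda\to0$ along a sequence, and then let $\ell\to0$ along a sequence. We obtain $u(t,\cdot,\sigma)=S_t\rho_0$ almost everywhere. This proves i), and shows that uniqueness holds even among process solutions.

\step{Step 6: Stability}
Apply \eqref{error} to $S^n\rho_0$ and to $S\rho_0$. For fixed $\lambda$, $\ell$ and $T$ only finitely many iterates are involved, and they converge as $n\to\infty$ by Step 2. Hence
\[
\limsup_n\ \sup_{t\le T}\|S_t^n\rho_0-S_t\rho_0\|\le2\delta_\ell\Big(1+\ell^{-1}\sqrt{\lambda^2+\lambda T}\Big).
\]
Let $\lambda\to0$ and then $\ell\to0$. \qed

\section{Weak solutions. Proof of Theorem \ref{t:weak}}\label{s:weak}

\step{Proof of {\rm i)}}
Every $k\in I$ satisfies $k=\Phi^*(\Phi(k))$. By Lemma \ref{l:diss}, every weak solution is an entropy solution.

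\step{Proof of {\rm ii)}}
Let $\rho$ be a weak solution. By the last assertion of Proposition \ref{p:kato}, Steps 3 and 5 of Section \ref{s:wp} need \eqref{entropy} only for $\varphi$ supported in $[0,T)\times\Omega$. Set $\rho=\rho_0$ for $t<0$. We must then show that
\[
D_k:=\partial_t(\rho-k)^++\one_{t>0}\big(\diver G(\rho,k)+\one_{\rho>k}\diver f(k)\big)\le0\qquad\text{in }\mathcal D'((-\infty,T)\times\Omega).
\]
By Lemma \ref{l:diss} and density, it suffices to treat $k$ in the interior of a plateau $[a,b]$, with $\{\rho=k\}$ null. That lemma gives $D_b\le0$. Its reflected version, added to the equation, gives $D_a^*\le0$, where $D_a^*$ is $D_a$ with $\one_{\rho\ge a}$ in place of $\one_{\rho>a}$.

The function $U$ is affine on $[a,b]$. So on this interval $f(x,s)=f(x,a)+(s-a)\mathbf v(x)$ with $\mathbf v\in C^1$. By \eqref{split}, $\theta=\hat\rho-a$ solves the linear equation
\[
\partial_t\theta+\one_{t>0}\big(\diver(\theta\mathbf v)+E\big)=D_a^*-D_b,\qquad E=\one_{\rho\ge a}\diver f(a)-\one_{\rho>b}\diver f(b).
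\]
Mollify in $x$ at scale $\ee$, and in $t$ at a sufficiently smaller scale. We use the commutator lemma \cite{DL}: for $\mathbf v\in C^1$ and bounded $\theta$, $\diver(\theta_\ee\mathbf v)-(\diver(\theta\mathbf v))_\ee\to0$ in $L^1_{loc}$. Multiply the mollified equation by $\vartheta=\one_{\theta_\ee>k-a}$ and add $(D_b)_\ee$. The right-hand side becomes $\vartheta(D_a^*)_\ee+(1-\vartheta)(D_b)_\ee\le0$. The left-hand side converges to
\[
\partial_t(\hat\rho-k)^++\one_{t>0}\Big(\diver\big((\hat\rho-k)^+\mathbf v\big)+\one_{\rho>k}\big((k-a)\diver\mathbf v+E\big)\Big)+D_b=D_k .
\]

\step{Proof of {\rm iii)}}
There are a plateau $[a,b]$ and levels $a<\kappa<k<\kappa'<b$ at which the three points of the graph of $\mob$ are not collinear. Choose $V$ with $V'\in C_c^\infty((0,3))$ and $V'=-1$ on $[1,2]$. Let $M=\|\mob\|_\infty\|V''\|_\infty$.

If $h$ is at most a constant $k_0$, then \eqref{proc} at the level $k_0+\lambda M$, with $\varphi$ constant in space, shows that $\mathcal R_\lambda h\le k_0+\lambda M$. By iteration and reflection, $\rho(t)=S_t\kappa$ satisfies $|\rho-\kappa|\le Mt$. So for small $T$ it takes values in a compact subinterval of $(a,b)$. On this subinterval $\Phi$ is constant and $\mob$ has a Lipschitz constant $L$.

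For $1<x<2$, the entropy inequalities give $\partial_t|\rho-\kappa|+\partial_xQ\le0$ with $|Q|\le L|\rho-\kappa|$. Hence $\rho=\kappa$ for $1+Lt<x<2-Lt$. Now put
\[
\tilde\rho=\rho+(\kappa'-\kappa)\one_{\{4/3<x-\varsigma t<5/3\}},\qquad\varsigma=\frac{\mob(\kappa')-\mob(\kappa)}{\kappa'-\kappa}.
\]
For small $T$ this is a weak solution, by the Rankine--Hugoniot relation. Near its two jumps,
\[
\partial_t(\tilde\rho-k)^++\partial_xG(\tilde\rho,k)=\big(\mob(\kappa')-\mob(k)-\varsigma(\kappa'-k)\big)\big(\delta_{x=4/3+\varsigma t}-\delta_{x=5/3+\varsigma t}\big).
\]
The coefficient is not zero, so this measure changes sign. Thus $\tilde\rho$ violates \eqref{entropy}, and it differs from $S_t\tilde\rho(0)$. \qed

\section{Long-time behaviour. Proof of Theorem \ref{t:long}}\label{s:long}

\step{Step 1: The free-energy identity}
Let $U_\delta$ be the $C^1$ function that equals $U$ on $[\delta,\alpha-\delta]$ and is affine on each side of this interval. Then $U_\delta\uparrow U$ as $\delta\to0$. Moreover $U_\delta'=\beta\circ\Phi$, where $\beta$ is Lipschitz, $\beta'=1/\mob\circ\Phi^*$ on $(\Phi(\delta),\Phi(\alpha-\delta))$, and $\beta'=0$ elsewhere. With $O_\delta=\{\delta<\rho<\alpha-\delta\}$, it follows that
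\[
\nabla U_\delta'(\rho)=\one_{O_\delta}\frac{\nabla\Phi(\rho)}{\mob(\rho)}\qquad\text{a.e.}
\]
Lemma \ref{l:chain}, together with \eqref{weak} tested with $V$, gives
\[
\frac d{dt}\int_\Omega\big(U_\delta(\rho)+V\rho\big)=-\int_{O_\delta}\frac{|J_\rho|^2}{\mob(\rho)}+\int_{\Omega\setminus O_\delta}J_\rho\cdot\nabla V .
\]
Integrate in time and let $\delta\to0$. The last term vanishes in the limit, because $J_\rho=0$ a.e.\ where $\rho\in\{0,\alpha\}$. This proves i).

\step{Step 2: Fixed points}
From now on $U$ is not affine, so $\Phi(0)<\Phi(\alpha)$. By \eqref{energy}, every fixed point lies in $\mathcal Z$.

Conversely, let $v\in\mathcal Z$, $z=\Phi(v)$, $k\in(0,\alpha)$ and $c=\Phi(k)$. Then $G(v,k)=-\one_{v>k}f(x,k)$, so we must show that
\begin{equation}\label{stat}
-\int_\Omega\one_{v>k}\diver\big(f(x,k)\varphi\big)\ge-\int g(k)^+\varphi\,d\sS\qquad\text{for }\varphi\ge0 .
\end{equation}
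The divergence vanishes a.e.\ on $\{\nabla V=0\}$. On $\{\nabla V\ne0,\ z=c\}$ we have $\nabla z=0$ a.e., hence $v\in\{0,\alpha\}$. So in \eqref{stat} we may replace $\one_{v>k}$ by $\one_{z\ge c}$ if $c=\Phi(\alpha)$, and by $\one_{z>c}$ otherwise.

Both are pointwise limits of functions $\beta(z)$, with $\beta$ smooth, non-decreasing and valued in $[0,1]$. For these, \eqref{stat} follows by integration by parts, since $\nabla z\cdot f(x,k)=\mob(v)\mob(k)|\nabla V|^2\ge0$. Thus $v$ is an entropy solution, and $S_tv=v$ by uniqueness.

\step{Step 3: Convergence}
The functional $\mathcal F$ is bounded on $\mathcal A$. By \eqref{energy} there are $t_n\to\infty$ such that $\rho_n=S_{t_n}\rho_0$ satisfies $J_{\rho_n}\to0$ in $L^2$. Along a subsequence, $\Phi(\rho_n)\to z$ weakly in $H^1$ and a.e. Let $v_n(x)$ be the point of the interval $\Phi^{-1}(z(x))$ nearest to $\rho_n(x)$. Then $\rho_n-v_n\to0$ a.e., and
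\begin{equation}\label{limflux}
\mob(v_n)\nabla V\rightharpoonup-\nabla z\qquad\text{weakly in }L^2 .
\end{equation}
On $O=\{z\in P,\ \nabla V\ne0\}$ we have $\nabla z=0$ a.e., so $\int_O\mob(v_n)|\nabla V|^2\to0$. Along a further subsequence, $\mob(v_n)\to0$ a.e.\ in $O$. Each level set of $\Phi$ contains at most one zero of $\mob$. Therefore $v_n$ converges a.e.\ in $O$ to a function with values in $\{0,\alpha\}$. Redefine $v_n$ on $O$ to be this limit. We still have $\Phi(v_n)=z$ and $\|\rho_n-v_n\|_{L^1}\to0$.

We claim that $v_n\in\mathcal Z$. On $\{z\notin P\}$ the function $v_n$ does not depend on $n$, so \eqref{limflux} gives $J_{v_n}=0$ there. On $\{z\in P\}$ both $\nabla z$ and $\mob(v_n)\nabla V$ vanish a.e. This proves the claim.

By Step 2 and the contraction property,
\[
\sup_{t\ge t_n}\|S_t\rho_0-v_n\|_{L^1}\le\|\rho_n-v_n\|_{L^1}\to0 .
\]
Hence $S_t\rho_0$ is Cauchy in $L^1(\Omega)$ as $t\to\infty$. Its limit is a fixed point of $S$, and so it belongs to $\mathcal Z$. \qed

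\begin{thebibliography}{99}\small
\bibitem{AL} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.} 183 (1983), 311--341.
\bibitem{AB} B.~Andreianov and F.~Bouhsiss. Uniqueness for an elliptic-parabolic problem with Neumann boundary condition. \emph{J. Evol. Equ.} 4 (2004), 273--295.
\bibitem{AG1} B.~Andreianov and M.~Karimou Gazibo. Entropy formulation of degenerate parabolic equation with zero-flux boundary condition. \emph{Z. Angew. Math. Phys.} 64 (2013), 1471--1491.
\bibitem{AG2} B.~Andreianov and M.~Karimou Gazibo. Convergence of finite volume scheme for degenerate parabolic problem with zero flux boundary condition. arXiv:1402.5221 (2014).
\bibitem{Be} Ph.~B\'enilan. \emph{\'Equations d'\'evolution dans un espace de Banach quelconque et applications}. Thesis, Orsay, 1972.
\bibitem{BFK} R.~B\"urger, H.~Frid and K.~H. Karlsen. On the well-posedness of entropy solutions to conservation laws with a zero-flux boundary condition. \emph{J. Math. Anal. Appl.} 326 (2007), 108--120.
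\bibitem{Ca} J.~Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.
\bibitem{CFG} J.~A. Carrillo, A.~Fern\'andez-Jim\'enez and D.~G\'omez-Castro. Drift-diffusion equations with saturation. arXiv:2410.10040 (2024).
\bibitem{CF} G.-Q. Chen and H.~Frid. Divergence-measure fields and hyperbolic conservation laws. \emph{Arch. Ration. Mech. Anal.} 147 (1999), 89--118.
\bibitem{CL} M.~G. Crandall and T.~M. Liggett. Generation of semi-groups of nonlinear transformations on general Banach spaces. \emph{Amer. J. Math.} 93 (1971), 265--298.
\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem{EGH} R.~Eymard, T.~Gallou\"et and R.~Herbin. Finite volume methods. In \emph{Handbook of Numerical Analysis} VII, North-Holland, 2000.
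\bibitem{EGHM} R.~Eymard, T.~Gallou\"et, R.~Herbin and A.~Michel. Convergence of a finite volume scheme for nonlinear degenerate parabolic equations. \emph{Numer. Math.} 92 (2002), 41--82.
\bibitem{FJ} A.~Fern\'andez-Jim\'enez. Drift-diffusion equations with saturation on $\R^d$. arXiv:2610.40294 (2026).
\bibitem{FL} H.~Frid and Y.~Li. A boundary value problem for a class of anisotropic degenerate parabolic-hyperbolic equations. \emph{Arch. Ration. Mech. Anal.} 226 (2017), 975--1008. Corrected version: arXiv:1606.05795.
\bibitem{GC} D.~G\'omez-Castro. Convergence of a finite-volume scheme for aggregation-diffusion equations with saturation. arXiv:2507.11132 (2025).
\bibitem{KR} K.~H. Karlsen and N.~H. Risebro. On the uniqueness and stability of entropy solutions of nonlinear degenerate parabolic equations with rough coefficients. \emph{Discrete Contin. Dyn. Syst.} 9 (2003), 1081--1104.
\bibitem{Ko} Y.~Kobayashi. Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups. \emph{J. Math. Soc. Japan} 27 (1975), 640--665.
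\bibitem{Kr} S.~N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.} 10 (1970), 217--243.
\bibitem{Kw} Y.-S. Kwon. Strong traces for degenerate parabolic-hyperbolic equations. \emph{Discrete Contin. Dyn. Syst.} 25 (2009), 1275--1286.
\bibitem{Rect} \emph{On Neumann boundary problem for strongly degenerate parabolic-hyperbolic equations on a bounded rectangle}. arXiv:1205.4566 (2012).
\bibitem{Pa} E.~Yu. Panov. Existence of strong traces for quasi-solutions of multidimensional conservation laws. \emph{J. Hyperbolic Differ. Equ.} 4 (2007), 729--770.
\bibitem{Va} A.~Vasseur. Strong traces for solutions of multidimensional scalar conservation laws. \emph{Arch. Ration. Mech. Anal.} 160 (2001), 181--193.
\end{thebibliography}

\end{document}
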